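\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Lam}{\Lambda}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}

\title[Nilpotency class]{The nilpotency class as an invariant of modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
It is an old question whether the modular group algebra of a finite $p$-group $G$ determines the nilpotency class of $G$. We prove that it does, over any field of characteristic $p$, if $|G':(G')^p|\le p^r$ and $p>2r(r+1)$. In particular, for groups with a given number of generators and a given class the answer is positive for all but finitely many primes.
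\end{abstract}
\maketitle

\section*{Introduction}

The modular isomorphism problem asks whether a finite $p$-group $G$ is determined by its group algebra over a field $k$ of characteristic $p$. Its history can be found in \cite{San} and \cite{Mar}. Counterexamples for $p=2$ were found in \cite{GMR}, and for odd primes the problem is open. It is not even known whether $kG$ determines the nilpotency class of $G$.

Bagi\'nski and Konovalov \cite{BK} showed that the class is determined when $G$ has exponent $p$, when $G$ has class two, when $G'$ is cyclic, and when $G$ has maximal class and an abelian maximal subgroup. Recently Tuzzolo \cite{Tuz} solved the isomorphism problem for odd $p$ when the Jennings subgroup $D_{p+1}(G)$ is trivial. Such groups have class at most $p$ and exponent at most $p^2$.

In this paper we consider the groups which satisfy, for some integer $r\ge 1$,
\begin{equation}\tag{$*$}
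|G':(G')^p|\le p^r\qquad\text{and}\qquad p>2r(r+1).
\end{equation}
The order, the exponent, the class and the number of generators of $G$ are not restricted. We prove that if $G$ satisfies $(*)$ and $H$ is any group with $kG\cong kH$, then $G$ and $H$ have the same class (Theorem \ref{main}). This settles the question for all large primes as soon as the number of generators and the class of $G$ are fixed (Corollary \ref{cor}). The question remains open when $p$ is small compared with $r$, and we do not prove that $G\cong H$.

The obvious approach is induction on $G/Z(G)$. It fails because an isomorphism need not respect the kernel of $kG\to k[G/Z(G)]$. We first show that, after composition with an automorphism, every isomorphism respects the grading by $G/T$, where $T$ is generated by certain elements that we call reflections (Theorem \ref{graded}). As in Clifford theory for group graded rings \cite{Dade}, the two groups then act in the same way on the centre of $kT$. This makes it possible to control the error made at each step of the upper central series.

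Section 1 collects the consequences of $(*)$ that are needed later. Section 2 introduces the reflections and describes the derivations of $kG$. The grading is obtained in Section 3, and Section 4 contains the proof of the main theorem. The last section gives an example in which the kernel above is moved by an automorphism.

Since an isomorphism survives extension of scalars, $k$ is assumed algebraically closed. All groups are finite $p$-groups. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. The subgroups of $K$ generated by the $p$-th powers and by the elements of order $p$ are $K^p$ and $\Omega(K)$. The augmentation of $kG$ is $\eps$ and its radical is $\m$. For $N\lhd G$, the ideal of $kG$ generated by $N-1$ is $I(N)$. A group basis of $kG$ is a group of units which is a basis; its elements have augmentation $1$.

\section{Groups with small commutator subgroup}

From now on $G$ satisfies $(*)$. We use the following facts on regular $p$-groups \cite[III.10]{Hup}. A group $K$ with $|K:K^p|<p^p$ is regular, and regularity passes to subgroups and quotients. If $K$ is regular, then $\Omega(K)$ has exponent at most $p$, every element of $K^p$ is a $p$-th power, and the fibres of $x\mapsto x^p$ are the cosets of $\Omega(K)$. Thus $|\Omega(K)|=|K:K^p|$. Moreover
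\begin{equation}\label{reg}
[x^{p^a},y^{p^b}]=1\iff [x,y]^{p^{a+b}}=1 .
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}
\item The group $G$ is regular and its quotients satisfy $(*)$. Every subgroup $S\le G'$ has $|S:S^p|\le p^r$, and so is generated by $r$ elements.
\item If $kH\cong kG$ then $H$ satisfies $(*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $x,y\in G$ the group $K=\langle x,y,G'\rangle$ has $|K:K^p|\le p^{r+2}<p^p$. Since regularity is a condition on pairs of elements, $G$ is regular. Then $|S:S^p|=|\Omega(S)|\le|\Omega(G')|\le p^r$. The statement on quotients is clear.

(2) The ideal $I(G')$ is generated by the elements $ab-ba$, and $kG$ is free over $kG'$. Hence the powers of the radicals of $kG'$ and $kH'$ have the same dimensions. By Jennings' theorem \cite{Jen} we get $|H':D_p(H')|=|G':D_p(G')|\le p^r$, where $D_p(K)=K^p\ga_p(K)$. So $K=H'/(H')^p$ satisfies $|K:\ga_p(K)|\le p^r$. As $r<p-1$, this forces $\ga_p(K)=1$.
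\end{proof}

Let $U\le G'$ be a normal subgroup of $G$ of exponent at most $p$, so that $|U|\le p^r$. Put $U_1=U$ and $U_{a+1}=[U_a,G]$; then $U_{r+1}=1$. Let $\F^n(U)$ be the ideal of $kG$ generated by the products
$$(u_1-1)\cdots(u_s-1),\qquad u_j\in U_{a_j},\quad 1\le a_j\le r,\quad \textstyle\sum_j a_j\ge n .$$
Clearly $\F^m(U)\F^n(U)\subset\F^{m+n}(U)$ and $\F^n(U)\subset I(U)^{\lceil n/r\rceil}$.

\begin{lemma}\label{filt}
\begin{enumerate}
\item $\F^n(U)=0$ for $n>(p-1)r(r+1)/2$.
\item Let $\ga,g\in G$ with $[\ga,g]\in U$, and let $\sigma$ be conjugation by $g$. Then $(\sigma-1)^n\ga\in\F^n(U)$.
\item If $D$ is a derivation of $kG$ with $D(G)\subset\F^m(U)$ and $m\ge r$, then $D(\F^n(U))\subset\F^{n+m-r}(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose elements $u_j$ whose images form bases of the factors $U_a/U_{a+1}$, and give $u_j$ the corresponding weight $a$. The weights add up to at most $r(r+1)/2$. We have $[U_a,U_b]\le U_{a+b}$ and $(u_j-1)^p=0$. Therefore the graded algebra associated to the corresponding filtration of $kU$ is spanned by the ordered monomials in the $u_j-1$ with exponents less than $p$.

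(2) The operator $\sigma-1$ sends $\ga$ into $\ga(U-1)$, and it sends $u-1$ into $u(U_{a+1}-1)$ for $u\in U_a$. So it raises the weight on $\ga\, kU$.

(3) This follows from the Leibniz rule.
\end{proof}

\section{Reflections and derivations}

Let $\ga\in G$ and $C=C_G(\ga)$. By (\ref{reg}),
$$C_G(\ga^p)=\{x\;|\;[\ga,x]^p=1\}=\{x\;|\;x^p\in C\}.$$
The last set has $|G:G^p|\,|C\cap G^p|$ elements. Hence
\begin{equation}\label{index}
|C_G(\ga^p):C|=|G:CG^p| .
\end{equation}
We call $\ga$ a \emph{reflection} if this index is at most $p$. Central elements are reflections. The right hand side of (\ref{index}) shows that the powers of a reflection, and its images in quotient groups, are reflections. Let $T=T(G)$ be the normal subgroup generated by all reflections.

\subsection{The subgroup generated by reflections}

\begin{lemma}\label{T}
Let $y\in T$ and suppose that $[y,x]^p=1$ for all $x\in G$. Then $[y,T]\le Z(G)$.
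\end{lemma}

\begin{proof}
For a reflection $a$ let $B(a)$ be the set of commutators $[a,x]$ of order at most $p$. It has at most $p$ elements. The group $C_G(a)$ is normal in $C_G(a^p)$, so it centralizes $B(a)$.

Let $a,b$ be reflections that do not commute, and let $p^{n+1}$ be the order of $[a,b]$. By (\ref{reg}), $e=[a,b^{p^n}]$ has order $p$. Since $e\in B(a)$ and $e^{-1}\in B(b^{p^n})$, both $a$ and $b$ centralize $e$. Thus $[a,b^{ip^n}]=e^i$ and $B(a)=\langle e\rangle$. By symmetry $B(b)=\langle[b,a^{p^n}]\rangle$. Formula (\ref{reg}), applied in $\langle a,b\rangle/\langle e\rangle$, now shows that $B(a)=B(b)$.

We claim that $B(a)$ is central. Otherwise some $g\in G$ does not normalize it. For $1\le i\le p-1$ we then have $B(a^{g^i})=B(a)^{g^i}\ne B(b)$, so $a^{g^i}$ commutes with $b$. Let $t=[a,g]$, and let $S\le G'$ be generated by the conjugates of $t$ under $\langle g\rangle$. The Frattini quotient of $S$ is a cyclic $\langle g\rangle$-module of dimension at most $r$. Hence $S$ is generated by the elements
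$$t^{g^i}=(a^{g^i})^{-1}a^{g^{i+1}},\qquad 1\le i\le r,$$
and these commute with $b$. Therefore $a=a^gt^{-1}$ commutes with $b$, a contradiction.

Finally let $a$ be a reflection with $[a,y]\neq1$. Then $a$ fails to commute with some reflection, so $[a,y]\in B(a)\le Z(G)$.
\end{proof}

\subsection{Derivations}

In this subsection and in the next section we write $\F^n=\F^n(\Omega(G'))$ and $d=p-1-r$. By $(*)$ we have $d-r\ge 2r^2$.

A derivation $D$ of $kG$ corresponds to the $1$-cocycle $\delta(g)=D(g)g^{-1}$ for the conjugation action, and inner derivations correspond to coboundaries. As usual, $\delta$ is a sum of cocycles with values in the spans $k[\ga^G]$ of the conjugacy classes.

\begin{prop}\label{deep}
Every cocycle $G\to k[\ga^G]$ is cohomologous to a cocycle $\delta:G\to k[\ga^G]$ with $\delta(\Omega(G'))\subset\F^d$. If $\ga$ is not a reflection, one can arrange that $\delta(G)\subset\F^d$.
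\end{prop}

\begin{proof}
Let $C=C_G(\ga)$ and $C_1=C_G(\ga^p)$. By Shapiro's lemma the class is the corestriction from $C$ of a cocycle $c\mapsto\chi(c)\ga$, where $\chi:C\to k$ is a homomorphism. By linearity we may assume that $\chi$ has values in $\mathbb{F}_p$. If $\ga$ is central then $\chi(G')=0$ and we are done. So let $\ga$ be noncentral.

Let $g\in C_1\setminus C$ normalize $C$. Then $g^p\in C$, and the corestriction $\delta_1$ to $S=C\langle g\rangle$ is given by
$$\delta_1(g)=\chi(g^p)\ga,\qquad \delta_1(c)=\sum_{i=0}^{p-1}\chi(c^{g^i})\,\sigma^i(\ga)\quad(c\in C),$$
where $\sigma(x)=gxg^{-1}$. On the Frattini quotient of $C$, the image of $g-1$ lies in the image of $G'\cap C$, which has dimension at most $r$. So $\chi(c^{g^i})$ is a polynomial in $i$ of degree at most $r$. Expand $\sigma^i=\sum_n\binom in(\sigma-1)^n$. A polynomial of degree less than $p-1$ has sum zero over $\mathbb{F}_p$, so only the terms with $n\ge d$ remain. By Lemma \ref{filt}(2), $\delta_1(C)\subset\F^d$.

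The values of a corestriction are sums of conjugates of values of the original cocycle. Hence, if $\chi(g^p)=0$, the corestriction $\delta$ of $\delta_1$ to $G$ has all its values in $\F^d$.

Suppose that $\ga$ is a reflection. Then $|C_1:C|=p$, so every $g\in C_1\setminus C$ is allowed. Note that $\Omega(G')\le C_1$. If $\Omega(G')\not\le C$, we choose $g\in\Omega(G')$, and then $\chi(g^p)=0$. Otherwise the normal subgroup $\Omega(G')$ lies in $C$, and $\delta_1(C)\subset\F^d$ gives $\delta(\Omega(G'))\subset\F^d$.

Suppose that $\ga$ is not a reflection. We must find $g$ as above with $\chi(g^p)=0$. The subgroup $N$ generated by the $p^2$-th powers in $C_1$ lies in $\ker\chi$. By Lemma \ref{basic} the commutator subgroup of $C_1/N$ has order at most $p^{2r}$, so $C_1/N$ has class at most $2r+1<p$. Let $\mathfrak l\supset\mathfrak c\supset\mathfrak k$ be the Lie rings of $C_1/N$, $C/N$ and $\ker\chi/N$ under the Lazard correspondence \cite{Khu}. Then $\mathfrak l/\mathfrak c$ is an $\mathbb{F}_p$-space of dimension at least two, $|\mathfrak c/\mathfrak k|\le p$, and $[\mathfrak c,\mathfrak c]\subset\mathfrak k$. Multiplication by $p$ induces a linear map $\mathfrak l/\mathfrak c\to\mathfrak c/\mathfrak k$. It kills $[\mathfrak l,\mathfrak c]$, because $p[x,c]=[px,c]$. Its kernel is therefore a nonzero $\mathfrak c$-submodule, and it contains a nonzero vector annihilated by $\mathfrak c$. This vector gives the required $g$.
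\end{proof}

\begin{cor}\label{stable}
Every derivation of $kG$ preserves the ideals $\F^n$.
\end{cor}

\begin{proof}
Inner derivations preserve all ideals. Up to an inner derivation, any derivation maps $\Omega(G')$ into $\F^d\subset\F^r$, and the Leibniz rule applies.
\end{proof}

\section{Graded isomorphisms}

The proof of the next theorem is modelled on the usual proof of conjugacy of tori in a solvable Lie algebra. Condition $(*)$ guarantees that the exponentials exist.

\begin{thm}\label{graded}
Let $H$ be a group basis of $\Lam=kG$. There is an automorphism $\alpha$ of $\Lam$ such that each element of $\alpha(H)$ is supported on a single coset of $T$.
\end{thm}

\begin{proof}
Suppose that $T\le K\lhd G$ and $K^*\lhd H$, and that the cosets of $K$ and the cosets of $K^*$ span the same subspaces of $\Lam$. This holds for $K=G$ and $K^*=H$. A linear map of $\Lam$ will be called graded if it preserves each of these subspaces. Assume $K\ne T$. We show that, after $H$ is replaced by its image under an automorphism, the same holds for a smaller $K$.

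\emph{Step 1: two diagonal operators.} Choose a nonzero $G$-invariant homomorphism $\chi:K\to\mathbb{F}_p$ with $\chi(T)=0$. Its linear extension to $kK=kK^*$ kills $1$ and the square of the radical, so it restricts to a homomorphism $\chi^*:K^*\to k$. Every $h\in H$ has the form $vg$ with $v$ a unit of $kK$ and $g\in G$. Hence $\chi^*$ is $H$-invariant.

Extend $\chi^*$ to $H$ by $\chi^*(xs)=\chi^*(x)$, where $x\in K^*$ and $s$ runs through a transversal containing $1$. Put $t^*(h)=\chi^*(h)h$. For homogeneous $a,b\in\Lam$,
\begin{equation}\label{leib}
t^*(ab)=t^*(a)b+a\,t^*(b)+c\,ab,
\end{equation}
where the scalar $c$ depends only on the two cosets and is zero if one of them is trivial.

Extend $\chi$ to $G$ by $\chi(g)=\eps(t^*(g))$ and put $t(g)=\chi(g)g$. Applying $\eps$ to (\ref{leib}) shows that $t$ satisfies (\ref{leib}) with the same scalars. Thus $D=t^*-t$ is a graded derivation and $\eps D=0$.

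A graded derivation $\partial$ corresponds to a cocycle with values in $kK$. Write $\partial=\sum_{w\in\mathbb{F}_p}\partial_w$, where the cocycle of $\partial_w$ is supported on $\{x\in K\,|\,\chi(x)=w\}$. Then $[t,\partial_w]=w\partial_w$.

Let $\mathfrak d^n$ be the span of those elements of $\F^n$ that are supported on one coset of $\ker(\chi|_K)$. It is an ideal stable under $t$. By Corollary \ref{stable} it is stable under all graded derivations, and hence under $t^*$. If $w\neq0$, the support of the cocycle of $\partial_w$ contains no reflection. Proposition \ref{deep} then gives
\begin{equation}\label{inner}
\partial_w\equiv\ad(a_w)\pmod{\mathfrak d^d}\qquad\text{for some }a_w\in kK .
\end{equation}

\emph{Step 2: $D(\Lam)\subset\m^2$.} For a homomorphism $\psi:H\to k$ let $\partial(h)=\psi(h)h$. This is a graded derivation commuting with $t^*$. By (\ref{inner}), $\eps\circ[t,\partial]=\sum_w w\,\eps\partial_w=0$. Therefore $\eps\partial D=\eps\circ[\partial,D]=0$. The functionals $\eps\partial$ span the dual of $\m/\m^2$, and the claim follows.

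\emph{Step 3: conjugation modulo $\mathfrak d^d$.} In this step we work in $\Lam/\mathfrak d^d$. Let $B$ be the image of $kK$. By (\ref{inner}), $t^*=t+D_0+\ad(a)$ with $a\in B$. By Step 2 the derivation $D_0$ has values in the square of the radical, so it is nilpotent. It commutes with $t$, so $\tau=t+D_0$ has semisimple part $t$.

Define $\nabla(x)=\tau(x)+ax$. For $y\in B$ and all $x$ we have
$$\nabla(xy)=t^*(x)y+x\nabla(y),\qquad \nabla(yx)=\nabla(y)x+y\tau(x).$$
By functoriality of the Jordan decomposition, the same identities hold with $\nabla$ and $\tau$ replaced by their semisimple parts $\nabla_s$ and $t$. The local algebra $B$ is spanned by eigenvectors of $\nabla_s$, so one of them, say $v$, is a unit. Applying the two identities to $xv=v(v^{-1}xv)$ gives
$$t^*(x)=v\,t(v^{-1}xv)\,v^{-1}.$$

Lift $v$ to a unit of $kK$, replace $H$ by $v^{-1}Hv$, and transport $t^*$ accordingly. Formula (\ref{leib}) is unchanged. So $D=t^*-t$ is now a graded derivation of $\Lam$ with values in $\mathfrak d^d$.

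\emph{Step 4: conjugation in $\Lam$.} Suppose that $D'=D-D_0$ has values in $\mathfrak d^n$, where $n\ge d$. Put $X=\sum_{w\ne0}w^{-1}D_w$, so that $[t,X]=D'$. By Lemma \ref{filt}(3), $X^i(\Lam)\subset\F^{i(d-r)}$, and $\F^{p(d-r)}=0$ by Lemma \ref{filt}(1). Hence $X^i(a)X^j(b)=0$ whenever $i+j\ge p$. It follows that $e^X=\sum_{i<p}X^i/i!$ is a graded automorphism with inverse $e^{-X}$. Again by Lemma \ref{filt}(3),
$$e^Xt^*e^{-X}\equiv t^*+[X,t]=t+D_0\pmod{\mathfrak d^{n+1}} .$$
So replacing $H$ by $e^X(H)$ increases $n$, while $D$ keeps its values in $\mathfrak d^d$.

After finitely many replacements $D=D_0$. Then $D$ is nilpotent and commutes with $t$. Since $t$ and $t^*=t+D$ are both semisimple, $t^*=t$.

Inside the span of each coset of $K$, the eigenspaces of $t$ are spanned by the cosets of $\ker(\chi|_K)$, and those of $t^*$ by the cosets of $\ker(\chi^*|_{K^*})$. These two normal subgroups can therefore replace $K$ and $K^*$.
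\end{proof}

\section{Central quotients}

\subsection{A logarithm}

\begin{lemma}\label{log}
Let $A$ be an abelian group, $E\le A$ an elementary abelian subgroup, and $I$ the ideal of $kA$ generated by $E-1$. There is a homomorphism $\operatorname{Log}$ from $1+I^2$ to the additive group $I^2$ which commutes with the automorphisms of $A$ preserving $E$, and satisfies
$$\operatorname{Log}(1+y)\equiv\sum_{j=1}^{p-1}(-1)^{j-1}y^j/j\pmod{I^{2p}}.$$
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the ring of Witt vectors of $k$. Lift $y$ to a sum $\tilde y$ of elements $\mu=(e-1)(e'-1)b$ with $e,e'\in E$ and $b\in\mathcal OA$. Since $(e-1)^p\in p\,\mathcal OA$, the power $\mu^j$ is divisible by $p^{2\lfloor j/p\rfloor}$. Thus $\mu^j/j!\in p\,\mathcal OA$ for $j\ge p$.

By the multinomial formula, $\tilde y^j/j!$ lies in $\mathcal OA$ and its reduction lies in $I^{2j}$. So $\log(1+\tilde y)$ converges in $\mathcal OA$, and its reduction satisfies the stated congruence. The reduction does not depend on the lift, because $\log(1+p\,\mathcal OA)\subset p\,\mathcal OA$.
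\end{proof}

\begin{lemma}\label{short}
Let $E\le A$ be abelian normal subgroups of $G$, with $E\le\Omega(G')$ and $[A,G]\le E$. Let $X$ be a $G$-stable subgroup of $(1+I(E)^2)\cap kA$ generated by $r$ elements. Then
$$X\subset 1+I(E\cap Z(G))^2+I(E)^{2r}.$$
\end{lemma}

\begin{proof}
The span of $\operatorname{Log}(X)$ is a $G$-submodule of $kA$ of dimension at most $r$. Let $y\in\operatorname{Log}(X)$, and let $y_O$ be its component on a noncentral conjugacy class $O\subset A$.

Choose $g\in G$ which induces a central element $\sigma$ of order $p$ in the permutation group induced by $G$ on $O$. Then $\sigma$ has no fixed point, so $kO$ is free over $k\langle\sigma\rangle$. As $(\sigma-1)^ry_O=0$, Lemma \ref{filt}(2) gives
$$y_O\in(\sigma-1)^{p-r}kO\subset\F^{p-r}(E)\subset I(E)^{2r}.$$

The remaining part of $y$ lies in $kZ(G)\cap I(E)^2$, which is contained in $I(E\cap Z(G))^2$. Finally, if $y=\operatorname{Log}(x)$, then $x-1$ is a unit multiple of $y$ modulo $I(E)^{2p}$.
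\end{proof}

\subsection{The inductive step}

Put $W=\Omega(G'\cap T)$. An ideal of $kG$ will be called \emph{negligible} if it has the form
\begin{equation}\label{negl}
\D=I(E_1\cap Z(G))^2+\sum_{j\ge1}I(E_j)^{r+\rk E_j},
\end{equation}
where $W\ge E_1\ge E_2\ge\cdots$ and the $E_j$ are elementary abelian normal subgroups of $G$. The zero ideal is negligible, and $\D\subset I(E_1)^2\subset I(G')^2$.

A homomorphism $\phi$ from a group $H$ to the units of $kG$ will be called \emph{homogeneous} if $\phi(H)$ spans $kG$ and each $\phi(h)$ is supported on a single coset of $T$. Bars denote images in $\bar G=G/Z(G)$. Since $\bar T\le T(\bar G)$, the map $\bar\phi$ is homogeneous whenever $\phi$ is.

\begin{prop}\label{step}
Let $\phi$ be homogeneous. Let $M$ be a normal subgroup of $H$ generated by $r$ elements, and suppose that $\phi([M,H])\subset1+\D$ for a negligible ideal $\D$. Then $\bar\phi(M)\subset 1+\D_1$ for a negligible ideal $\D_1$ of $k\bar G$.
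\end{prop}

\begin{proof}
Write $\D$ as in (\ref{negl}), and put $Z=Z(G)$, $C=E_1\cap Z$ and
$$Y=\{y\in G\;|\;[y,G]\le W\}.$$
Then $W\le Y\cap T$, and $[Y\cap T,T]\le Z$ by Lemma \ref{T}. So $W$ has class at most two, and the image $A$ of $Y\cap T$ in $\bar G$ is central in $\bar T$. Moreover $E=\bar W$ is elementary abelian and $[A,\bar G]\le E\le A$.

Let $\n$ be the intersection of $k\bar T$ with the ideal
$$I(E)^{r+\rk E}+\sum_{j\ge1}I(\bar E_j)^{r+\rk\bar E_j},$$
and let $\D_1$ be the negligible ideal attached to the chain $E\ge\bar E_1\ge\bar E_2\ge\cdots$. Then $\n\subset\D_1\cap I(E)^{r+1}$, and so $\n^p=0$.

Fix $h\in M$ and put $x=\phi(h)$. Since $\phi(H)$ spans $kG$, the element $x$ is central modulo $\D$. It is supported on one coset $Tg$, and this coset is central in $G/T$. Hence $[\ga,G]\le G'\cap T$ for all $\ga\in Tg$. Let $x_\ga$ be the component of $x$ on $\ga W$. Note that $\D$ is the direct sum of its components on the cosets of $W$.

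\emph{Step 1: the cosets outside $Y$.} Let $\ga\in Tg\setminus Y$. Some commutator $[\ga,u]$ has order $p^{a+1}$ with $a\ge1$. By (\ref{reg}), $s=u^{p^a}$ centralizes $W$, and $w=[\ga,s]$ is a nontrivial element of $W$. Since $C_G(W)$ is normal, $w\in Z(W)$. Write $x_\ga=\ga f$ with $f\in kW$. Conjugation by $s$ gives $(w-1)f\in\D$. We claim that
\begin{equation}\label{colon}
f\in I(C)+(w-1)^{p-1}kG+\sum_{E_j\neq1} I(E_j)^{r+\rk E_j-1}.
\end{equation}

The group $V=E_1\langle w\rangle$ is elementary abelian and $kW$ is free over $kV$, so we may assume $f\in kV$. Factor out a complement to $C\cap\langle w\rangle$ in $C$. Choose a basis $v_1=w,v_2,\dots$ of the quotient of $V$ which is adapted to the images of the $E_j$. The group algebra is a truncated polynomial ring in the $v_i-1$. The image of $\D\cap kV$ is the monomial ideal generated by the images of the $I(E_j)^{r+\rk E_j}\cap kV$ and, if $w\in C$, by $(w-1)^2$. Now (\ref{colon}) follows by considering one monomial of $f$ at a time.

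If $E_j\ne1$ then $\rk\bar E_j<\rk E_j$. Also $p-1\ge2r$. Therefore $\bar x_\ga$ lies in $\n\, k\bar G$, and in particular $\eps(x_\ga)=0$.

\emph{Step 2: the cosets inside $Y$.} Regard $W$ as a Lie algebra over $\mathbb{F}_p$, with group law $ww'=w+w'+\frac12[w,w']$. Let $\ga\in Tg\cap Y$. Under the bijection $\ga w\mapsto w$, conjugation by $u\in G$ becomes an affine map of $W$ with linear part
$$L_u(w)=w^u+\tfrac12\big[[\ga,u],w^u\big].$$
This affine action gives a linear action on $k\oplus(k\otimes W)$. The linear map $\ga w\mapsto(1,w)$ is equivariant. It kills $\ga(e-1)(e'-1)w$ for $e,e'\in E_1$, so it kills the component of $\D$ on $\ga W$. Hence the image $(a,v)$ of $x_\ga$ is fixed by $G$.

Suppose that $a\ne0$. The affine action then has a fixed point over $k$, and so over $\mathbb{F}_p$. We may thus choose $\ga\in Z$, and then $v\in k\otimes(W\cap Z)$. This case occurs, because $\eps(x)=1$. As $Z\le T$, it follows that $Tg=T$.

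Suppose that $a=0$. Then $v$ is fixed by all the $L_u$. For $u\in W$ we have $[\ga,u]\in Z$, since $\ga\in T$. So $L_u$ is conjugation by $u$, and $v\in k\otimes Z(W)$. On $Z(W)$ every $L_u$ is conjugation by $u$, so again $v\in k\otimes(W\cap Z)$.

In both cases $\bar x_\ga\equiv a$ modulo $I(E)^2$. Together with Step 1 this shows that $\bar\phi(M)$ lies in the group
$$\mathcal U=\big((1+I(E)^2)\cap kA\big)(1+\n).$$

\emph{Step 3: a norm map.} Let $\pr:k\bar T\to kA$ discard the terms outside $A$. It preserves $\n$, and it vanishes on all $ab-ba$ because $A$ is central in $\bar T$. Since $\n^p=0$, the truncated series $\log$ and $\exp$ are inverse bijections between $1+\n$ and $\n$, and the Campbell--Hausdorff formula holds. For $u\in(1+I(E)^2)\cap kA$ and $n\in\n$ put
$$N(u(1+n))=u\,\exp(\pr\log(1+n)).$$
Two factorizations of an element of $\mathcal U$ differ by an element of $(1+\n)\cap kA$, so $N$ is well defined. By the Campbell--Hausdorff formula it is a homomorphism from $\mathcal U$ to $(1+I(E)^2)\cap kA$. Also $N(y)\equiv y$ modulo $\n$. The map $N$ commutes with conjugation by $\bar G$ and is invariant under conjugation by the units of $k\bar T$.

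For each $g\in\bar G$ some element of $\bar\phi(H)$ has the form $vg$ with $v$ a unit of $k\bar T$. Since $M\lhd H$, the group $N(\bar\phi(M))$ is therefore $\bar G$-stable. It is generated by $r$ elements. Lemma \ref{short}, applied to $\bar G$, gives $N(\bar\phi(M))\subset1+\D_1$. As $\n\subset\D_1$, we obtain $\bar\phi(M)\subset1+\D_1$.
\end{proof}

\subsection{Invariance of the class}

\begin{thm}\label{main}
Let $G$ be a finite $p$-group with $|G':(G')^p|\le p^r$, where $r\ge1$ and $p>2r(r+1)$. If $H$ is a group and $FG\cong FH$ as algebras over some field $F$ of characteristic $p$, then $G$ and $H$ have the same nilpotency class.
\end{thm}

\begin{proof}
Extend scalars to an algebraic closure $k$ of $F$. We may assume that $G\neq 1$. Let $c$ be the class of $H$. By Lemma \ref{basic}(2) the hypothesis is symmetric in $G$ and $H$, so it is enough to show that $G$ has class at most $c$.

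By Theorem \ref{graded} there is a homogeneous map from $H$ to the units of $kG$. It induces homogeneous maps $\phi_i$ for the quotients $G_i=G/Z_i(G)$ by the terms of the upper central series. Let $M_i=Z_i(H)\cap H'$. By Lemma \ref{basic} these groups are generated by $r$ elements. Also $M_0=1$ and $[M_{i+1},H]\le M_i$. By induction, Proposition \ref{step} shows that $\phi_i(M_i)-1$ lies in a negligible ideal of $kG_i$ for every $i$.

Take $i=c-1$, so that $M_i=H'$. Since $\phi_i(H)$ spans $kG_i$, the set $\phi_i(H')-1$ generates the commutator ideal $I(G_i')$. Thus $I(G_i')\subset I(G_i')^2$. This ideal is nilpotent, so it is zero. Hence $G/Z_{c-1}(G)$ is abelian.
\end{proof}

\begin{cor}\label{cor}
The nilpotency class of a finite $p$-group $G$ is determined by its group algebra over any field of characteristic $p$ in each of the following cases.
\begin{enumerate}
\item $G'$ is abelian, or more generally powerful, with $r\ge 1$ generators, and $p>2r(r+1)$.
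\item $G$ has $m\ge2$ generators and class $c\ge2$, and $p>2r(r+1)$ for $r=m^2+\dots+m^c$.
\item $|G|=p^n$ with $n\ge3$, and $p>2(n-1)(n-2)$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) the Frattini subgroup of $G'$ is $(G')^p$. In (2) the group $\ga_i(G)/\ga_{i+1}(G)$ is generated by $m^i$ elements. In (3) one has $|G'|\le p^{n-2}$.
\end{proof}

\section{A counterexample}

We show that $I(Z(G))$ need not be preserved by the automorphisms of $kG$, even under $(*)$. Thus the ideal $\D_1$ in Proposition \ref{step} cannot be taken to be zero, even when $\D=0$.

Let $p\ge13$ and let $A=\langle a,b,c\rangle$ be elementary abelian of order $p^3$. Let $G=A\rtimes\langle g\rangle$, where $g$ has order $p^2$ and
$$gag^{-1}=ab,\qquad gbg^{-1}=bc,\qquad gcg^{-1}=c .$$
Then $G'=\langle b,c\rangle$, so $(*)$ holds with $r=2$. Also $Z(G)=\langle c,g^p\rangle$, and all elements of $A$ are reflections.

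Put $u=(1+a)/2$ and $\nu=\prod_{i=0}^{p-1}g^iug^{-i}$. Then $(ug)^p=\nu g^p$ and $\nu^p=1$. So there is an automorphism $\phi$ of $kG$ which fixes $kA$ and sends $g$ to $ug$. Its restriction to $G$ is homogeneous. Modulo $I(Z(G))$,
$$\phi(g^p)\equiv\frac1{2^p}\prod_{i=0}^{p-1}(1+ab^i)
=1+\frac12\,(b-1)^{p-1}\sum_{j=1}^{p-1}\frac1p\binom pj a^j .$$
Indeed, for $0<j<p$ the sums of the $j$-element subsets of $\mathbb{Z}/p$ are equally distributed, and $\sum_i b^i=(b-1)^{p-1}$. The right hand side is different from $1$ in $k[G/Z(G)]$. Hence $\phi(g^p-1)\notin I(Z(G))$.

\end{document}
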